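\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\I}{\mathscr{I}}
\newcommand{\Sn}{\mathcal{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Minimal Presentations for the Dual Symmetric Inverse Monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every $n$, how many relations must be added to a presentation of the symmetric group $\Sn_n$ in order to present the dual symmetric inverse monoid $\I_n^*$. The answer is four for all $n\geq4$ except $n=5$, where it is five. The relations are explicit, and the lower bounds hold over arbitrary generating sets.
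\end{abstract}

\section{Introduction}

The symmetric inverse monoid $\I_n$ consists of the bijections between subsets of $\bn=\{1,\ldots,n\}$. Its dual $\I_n^*$, studied by FitzGerald and Leech \cite{FL}, consists of the bijections between quotients of $\bn$. Both have the symmetric group $\Sn_n$ as group of units, and a presentation of either contains a presentation of $\Sn_n$. It is natural to ask how many further relations are needed. For transformation monoids this question goes back to Ru\v{s}kuc \cite{RuThesis}. Aird, Mitchell and Whyte \cite{AMW} have shown that, for $n\geq7$, the answer is $3$ for $\I_n$, $4$ for the full transformation monoid, and $8$ for the partial transformation monoid.

Easdown, East and FitzGerald \cite{EEF} found a presentation of $\I_n^*$. (Its partial analogue had been presented by Kudryavtseva and Maltcev \cite{KM}.) For $n\geq5$ the presentation in \cite{EEF} has $2n+2$ relations besides those of $\Sn_n$. They include a recursively defined family (R6), indexed by $3\leq i\leq n-1$, whose members reach further into the ideal structure as $i$ grows. We know of no earlier presentation of $\I_n^*$ with a bounded number of extra relations. Writing $\nu(n)$ for the least possible number, we prove in Theorem \ref{main} that
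\[
\begin{array}{c|cccccc}
n&1&2&3&4&5&\geq6\\ \hline
\nu(n)&0&2&3&4&5&4
\end{array}
\]
The exception at $n=5$ is caused by a double cover of $\Sn_4$ that splits over $\Sn_3$. It also follows that the relations (R6) of \cite{EEF} with $i\geq5$ are redundant, and that the monoids $\I_n^*$ have presentations with boundedly many generators and relations in all.

Section \ref{sect:criteria} contains two general criteria. We apply them in Section \ref{sect:pres} to obtain the presentations, and prove the matching lower bounds in Section \ref{sect:lower}. The main theorem of \cite{EEF} is not used.

\subsection{Block bijections}

An element $\alpha\in\I_n^*$, or \emph{block bijection}, is a bijection from the classes of an equivalence $\dom\alpha$ on $\bn$ to the classes of an equivalence $\ran\alpha$ on $\bn$. Its \emph{rank} is the number of classes. We picture $\alpha$ as a graph on an upper and a lower copy of $\bn$, with one component for each pair of corresponding classes. The product $\alpha\beta$ is read from the components of the graph obtained by placing $\alpha$ on top of $\beta$. Thus $\dom\alpha\subseteq\dom\alpha\beta$, and the rank of a product is at most the rank of each factor. The elements of rank $n$ form $\Sn_n$. Permutations are composed from left to right, and $u^g$ means $g^{-1}ug$.

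We identify each equivalence with the identity map on its classes; these are the idempotents, and they multiply by taking joins. An \emph{atom} is an equivalence $\eps_{ij}$ whose only non-singleton class is $\{i,j\}$. If $\alpha$ and $\beta$ have rank $n-1$, then $\alpha\beta$ has rank $n-1$ exactly when $\ran\alpha=\dom\beta$.

For $n\geq 2$, let $\Gamma$ be the group of elements with domain and range $\eps_{12}$. Writing $0$ for the class $\{1,2\}$, we have $\Gamma=\Sym\{0,3,\ldots,n\}\cong\Sn_{n-1}$. Put
\[
s=(1\;2),\qquad H=\langle s\rangle\times\Sym\{3,\ldots,n\}\leq\Sn_n.
\]
The map $h\mapsto\eps_{12}h$ is a homomorphism $H\to\Gamma$, whose kernel is $\langle s\rangle$ and whose image is the stabilizer of $0$.

For $n\geq3$, let $\xi\in\Gamma$ be the transposition of $0$ and $3$. Maltcev \cite[Proposition 16]{Mal} showed that $\Sn_n$ and $\xi$ generate $\I_n^*$. For distinct $i,j,k$, the \emph{move} $\zeta_{ijk}$ is the block bijection
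\[
\{i,j\}\mapsto\{i\},\qquad \{k\}\mapsto\{j,k\},\qquad \{l\}\mapsto\{l\}\quad(l\neq i,j,k).
\]
Informally, $j$ leaves $i$ and joins $k$. Note that $\zeta_{123}=\xi\,(1\;3)$.

\subsection{Presentations}

All presentations are monoid presentations unless we say otherwise. If $\langle Y\mid R\rangle$ presents $\I_n^*$, we write $\overline w$ for the element represented by $w\in Y^*$. The rank and domain of a word, or of a relation, are those of the element it represents. A derivation of an equality between words of rank $r$ can use only letters and relations of rank at least $r$. In particular, the letters and relations of rank $n$ present $\Sn_n$. Following \cite{AMW}, we call the remaining relations \emph{non-$\Sn_n$ relations}. The number $\nu(n)$ is the minimum of the number of non-$\Sn_n$ relations over all presentations of $\I_n^*$, on all generating sets.

\section{Two Criteria}\label{sect:criteria}

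The first criterion allows us to calculate in a group. It is a variant of familiar arguments that show a semigroup presentation to define a group by examining the two ends of its relations; compare \cite{CMR,CRRT}.

\begin{proposition}\label{groupideal}
Let $N$ be a monoid generated by a finite group $H$ of units and an element $x$. Suppose that $x\in h_i(xNx)h_i'$ for $1\leq i\leq r$, where $r\geq1$ and each of $\{h_1,\ldots,h_r\}$ and $\{h_1',\ldots,h_r'\}$ generates $H$. Then the ideal $T=NxN$ is a group.
\end{proposition}

\begin{proof}
We have $xN\subseteq h_ixT\subseteq h_ixN$. Since $h_i$ has finite order, the chain $xN\subseteq h_ixN\subseteq h_i^2xN\subseteq\cdots$ returns to $xN$, so all these inclusions are equalities. Hence $xT=xN$ and $HxN=xN$. Looking at the first occurrence of $x$ in a product, we see that $T=HxN$. So $T=xN=xT$. As $hT=T$ for $h\in H$, it follows that $uT=T$ for all $u\in N$. Dually $Tu=T$ for all $u\in N$, and so $T$ is a group.
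\end{proof}

Whenever an ideal $T$ of a monoid $N$ is a group, with identity $\iota$, we have $u\iota=\iota u\iota=\iota u$ for all $u\in N$. Thus $u\mapsto u\iota$ is a homomorphism from $N$ onto $T$ that fixes $T$ pointwise.

The second criterion says that $\I_n^*$ is determined by identities involving at most five points. In each identity, different subscript letters denote different points, except in (Z4), where the restriction is stated.

\begin{proposition}\label{recognition}
Let $n\geq3$, and let $M$ be a monoid generated by a group of units $\Sn_n$ together with elements $z_{ijk}$, for distinct $i,j,k\in\bn$. Let $\phi:M\to\I_n^*$ be a homomorphism that fixes $\Sn_n$ pointwise and sends $z_{ijk}$ to $\zeta_{ijk}$. Suppose that $M$ has elements $e_{ij}=e_{ji}$ such that the following hold:
\begin{enumerate}
\item[\rm(Z1)] $z_{ijk}^g=z_{ig,jg,kg}$ and $e_{ij}^g=e_{ig,jg}$ for $g\in\Sn_n$, and $e_{ij}^2=e_{ij}(i\;j)=e_{ij}$;
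\item[\rm(Z2)] $e_{ij}z_{ijk}=z_{ijk}=z_{ijk}e_{jk}$ and $z_{ijk}z_{kji}=e_{ij}$;
\item[\rm(Z3)] $z_{ijk}z_{kjl}=z_{ijl}$;
\item[\rm(Z4)] all the $e_{ij}$ commute with one another, and $z_{ijk}$ commutes with $e_{lm}$ whenever $j\notin\{l,m\}$;
\item[\rm(Z5)] $e_{ik}z_{ijk}=e_{ij}e_{ik}$;
\item[\rm(Z6)] $z_{ijk}z_{lmk}=z_{lmk}z_{ijk}$.
\end{enumerate}
Then $\phi$ is an isomorphism.
\end{proposition}

\begin{proof}
The image of $\phi$ contains $\Sn_n$ and $\xi$, so only injectivity is in question.

A \emph{colouring} is a surjection $f:\bn\to\{1,\ldots,r\}$, for some $r$. We say that $w\in M$ \emph{fits} $f$ if $\dom(w\phi)\subseteq\ker f$. In that case $f\cdot w$ denotes the colouring that gives each class of $\ran(w\phi)$ the colour of the corresponding class of $\dom(w\phi)$. By colouring the components of a stacked graph, we see that $uv$ fits $f$ if and only if $u$ fits $f$ and $v$ fits $f\cdot u$, and that then $f\cdot uv=(f\cdot u)\cdot v$. The element $z_{ijk}$ fits $f$ when $f(i)=f(j)$, and it acts by changing the colour of $j$ to that of $k$.

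By (Z1) and (Z4),
\[
e_{ij}e_{jk}=e_{ij}(i\;j)e_{ik}(i\;j)=e_{ij}e_{ik}(i\;j)=e_{ij}e_{ik},
\]
and so $e_{ij}e_{jk}=e_{ij}e_{jk}e_{ik}$. Hence the product of the $e_{ij}$ over the edges of a graph on $\bn$ depends only on the components of the graph. We write $e_f$ for this product when the components are the colour classes of $f$. Then $e_f$ is idempotent, $e_f\phi=\ker f$, and $e_fg=e_f$ for each permutation $g$ that preserves every colour class. We prove three claims.

\medskip\noindent
(A) \emph{If $w$ fits $f$, then $e_fw=we_{f\cdot w}$.}

It suffices to treat generators, and (Z1) deals with permutations. Let $w=z_{ijk}$, and let $d$ be the product of the $e_{lm}$ with $f(l)=f(m)$ and $j\notin\{l,m\}$. Then $e_f=de_{ij}$ and $e_{f\cdot w}=e_{jk}d$. By (Z2) and (Z4), $e_fw=dw=wd=we_{f\cdot w}$.

\medskip\noindent
(B) \emph{If $\ker f=\dom(w\phi)$, then $e_fw=w$.}

It is enough to find some colouring $f'$ that $w$ fits and for which $e_{f'}w=w$, since then $e_fe_{f'}=e_{f'}$. We use induction on the length of $w$ as a product of generators. The case $w=1$ is trivial, and left multiplication by a permutation is covered by (Z1). So let $w=z_{ijk}v$, where (B) holds for $v$. Choose a colouring $h$ whose kernel is the join of $\dom(v\phi)$ and $\eps_{jk}$, so that $v$ fits $h$ and $e_hv=e_{jk}v$. Put $f'=h\cdot z_{kji}$. Then $z_{ijk}$ fits $f'$ and $f'\cdot z_{ijk}=h$. So $w$ fits $f'$, and by (A) and (Z2),
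\[
e_{f'}w=z_{ijk}e_hv=z_{ijk}e_{jk}v=w.
\]

\medskip\noindent
(C) \emph{If $v$ and $w$ fit $f$, and $f\cdot v=f\cdot w$, then $e_fv=e_fw$.}

Let $W$ be the set of all products $e_fu$ such that $u$ fits $f$, and let $\Omega=\{u\Sn_n\mid u\in W\}$. For $u\in W$ we have $u=ue_{f\cdot u}$ by (A). Therefore
\begin{equation}\label{absorb}
ug=u\quad\text{if $g\in\Sn_n$ preserves every colour class of $f\cdot u$.}
\end{equation}
The \emph{shape} of $\omega=u\Sn_n\in\Omega$ is $(\mu_1,\ldots,\mu_r)$, where $\mu_p$ is the number of points of colour $p$ in $f\cdot u$. It does not depend on the representative $u$.

Let $p,q$ be colours with $\mu_p\geq2$. If $p\neq q$, we define
\[
\omega\tau_{pq}=uz_{ijk}\Sn_n,
\]
where $i,j$ have colour $p$ and $k$ has colour $q$ in $f\cdot u$. Any two such triples differ by a permutation preserving the colour classes, so by (Z1) and \eqref{absorb} the choice of triple is immaterial. By (Z1), so is the choice of $u$. The operator $\tau_{pq}$ lowers $\mu_p$ by one and raises $\mu_q$ by one. We also put $\omega\tau_{pp}=\omega$. If $i,j,k$ all have the same colour in $f\cdot u$, then (Z5) gives $uz_{ijk}=ue_{ik}z_{ijk}=ue_{ij}e_{ik}=u$. Consequently every element of $\Omega$ is obtained from $e_f\Sn_n$ by a sequence of operators $\tau_{pq}$.

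These operators satisfy
\begin{align}
\omega\tau_{pq}\tau_{qq'}&=\omega\tau_{pq'}&&\text{if $\mu_p\geq2$,}\label{triangle}\\
\omega\tau_{p1}\tau_{q1}&=\omega\tau_{q1}\tau_{p1}&&\text{if $1,p,q$ are distinct and $\mu_p,\mu_q\geq2$.}\label{square}
\end{align}
Indeed, \eqref{triangle} is trivial if $q\in\{p,q'\}$. Otherwise it follows from (Z2) when $q'=p$, and from (Z3) when $q'\neq p$. Equation \eqref{square} follows from (Z6).

Let $\widehat\omega$ be the result of applying $\tau_{p1}$ to $\omega$ exactly $\mu_p-1$ times for each $p\neq1$. By \eqref{square}, the order of application does not matter. So replacing $\omega$ by $\omega\tau_{p1}$ does not change $\widehat\omega$. Since $\omega\tau_{pq}\tau_{q1}=\omega\tau_{p1}$, neither does replacing $\omega$ by $\omega\tau_{pq}$. Hence $\widehat\omega$ is the same for all $\omega\in\Omega$. If $\omega$ and $\omega'$ have the same shape, then one and the same sequence of operators $\tau_{p1}$ carries both to this common value. By \eqref{triangle}, $\tau_{p1}$ is undone by $\tau_{1p}$, and so $\omega=\omega'$.

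In the situation of (C) we conclude that $e_fw=e_fvg$ for some $g\in\Sn_n$. Then $(f\cdot v)\cdot g=f\cdot w=f\cdot v$, so $e_fvg=e_fv$ by \eqref{absorb}. This proves (C).

\medskip
Finally, suppose that $v\phi=w\phi$, and choose $f$ with kernel $\dom(v\phi)$. By (B) and (C), $v=e_fv=e_fw=w$.
\end{proof}

\section{A Presentation of $\I_n^*$}\label{sect:pres}

Fix any presentation $\langle A\mid R_0\rangle$ of $\Sn_n$ and a new letter $x$. A permutation occurring in a relation stands for any word over $A$ that represents it. Until Section \ref{sect:small} we assume that $n\geq4$. Recall that $s=(1\;2)$, and put
\[
t=(3\;4),\qquad c=(3\;4\;\cdots\;n),\qquad b=\begin{cases}(5\;6)&\text{if $n\geq6$,}\\ 1&\text{if $n=4,5$.}\end{cases}
\]
We use the abbreviations $e=x^2$ and $z=x\,(1\;3)$. For $n\geq6$, let $Q$ consist of the four relations
\begin{align}
sxcx&=cxt,\tag{Q1}\\
xtbxbtcxsx&=txcs,\tag{Q2}\\
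z\,e^{(2\;4)}&=e^{(2\;4)}z,\tag{Q3}\\
z\,z^{(1\;4)(2\;5)}&=z^{(1\;4)(2\;5)}z.\tag{Q4}
\end{align}
For $n=5$, let $Q$ consist of (Q1)--(Q4) and
\begin{equation}
sx=x.\tag{Q5}
\end{equation}
For $n=4$, let $Q$ consist of (Q1)--(Q3) and
\begin{equation}
z\,e^{(1\;3)(2\;4)}=e^{(1\;3)(2\;4)}z.\tag{Q4$'$}
\end{equation}
Put $M=\langle A\cup\{x\}\mid R_0\cup Q\rangle$.

\begin{lemma}\label{holds}
The relations $Q$ hold in $\I_n^*$ when $x$ is interpreted as $\xi$.
\end{lemma}

\begin{proof}
Relations (Q1), (Q2) and (Q5) are equations in $\Gamma$, where $s$ acts trivially and $\xi=(0\;3)$ commutes with $b$. Relation (Q1) amounts to $(0\;4)(0\;3)=(0\;3)(3\;4)$, relation (Q2) amounts to $\xi t\xi t=t\xi$, and (Q5) is clear. The other three say that $\zeta_{123}$ commutes with $\eps_{14}$, $\zeta_{453}$ and $\eps_{34}$. In either order, the products are as follows, with all other points fixed:
\begin{align*}
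\text{(Q3)}&\quad \{1,2,4\}\mapsto\{1,4\},\quad\{3\}\mapsto\{2,3\};\\
\text{(Q4)}&\quad \{1,2\}\mapsto\{1\},\quad\{4,5\}\mapsto\{4\},\quad\{3\}\mapsto\{2,3,5\};\\
\text{(Q4$'$)}&\quad \{1,2\}\mapsto\{1\},\quad\{3,4\}\mapsto\{2,3,4\}.\qedhere
\end{align*}
\end{proof}

We thus have a homomorphism $\Phi:M\to\I_n^*$ with $x\Phi=\xi$. The submonoid of $M$ generated by $A$ is a quotient of $\Sn_n$ that maps onto $\Sn_n$, so we identify it with $\Sn_n$. Our task is to verify (Z1)--(Z6) in $M$.

\subsection{The relations of rank $n-1$}

Put $L=\Sym\{4,\ldots,n\}$.

\begin{lemma}\label{top}
In $M$ we have $x^3=x$, $sx=xs=x$ and $xtx=txt$. Moreover, $x$ commutes with every element of $L$, and $e$ commutes with every element of $H$.
\end{lemma}

\begin{proof}
Let $N$ be the submonoid generated by $H$ and $x$, and put $d=c^{-1}s$. Relations (Q1) and (Q2) may be written as
\[
x=d\,(xcx)\,t\qquad\text{and}\qquad x=t\,(xtbxbtcxsx)\,d.
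\]
The subgroup $\langle d,t\rangle$ of $H$ projects onto $\Sym\{3,\ldots,n\}$. If it did not contain $s$, there would be a homomorphism $\Sym\{3,\ldots,n\}\to\langle s\rangle$ with $t\mapsto1$ and $c\mapsto s$. This is impossible, as the conjugates of $t$ generate $\Sym\{3,\ldots,n\}$. So $\langle d,t\rangle=H$, and $T=NxN$ is a group by Proposition \ref{groupideal}. Let $\iota$ be its identity. In the next three paragraphs we calculate in $T$, writing $h$ for $h\iota$ and $1$ for $\iota$.

By (Q1), $sx=(cx)t(cx)^{-1}$. Hence $(sx)^2=1$, that is, $xsx=s$. Substituting this in (Q2) and cancelling $cs$ gives $xtx^bt=tx$, so that
\[
x^b=tx^{-1}txt=t^{xt}.
\]
Thus $x$ is conjugate to $t$, and $x^2=1$. Put $\rho=xt$. Since $b$ commutes with $t$, we have $\rho^b=txtx=\rho^{-2}$. Since $b^2=1$, it follows that $\rho=\rho^4$. Therefore $\rho^3=1$ and $\rho^b=\rho$; in other words, $xtx=txt$ and $x^b=x$.

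From $x^2=(sx)^2=1$ we see that $s$ commutes with $x$, so $s$ is central in $T$. Now (Q1) gives $sx^c=xtx=x^t$, whence
\[
x^a=xs,\qquad\text{where }a=ct=(4\;5\;\cdots\;n).
\]

If $n=4$, then $a=1$ and so $s=1$. If $n=5$, then $s=1$ by (Q5). In both cases $L=\langle a\rangle$ centralizes $x$. Suppose that $n\geq6$. Conjugation by $a$ preserves the set $\{x,xs\}$, and conjugation by $b$ fixes it pointwise. So the conjugates of $b$ by powers of $a$ all centralize $x$. These conjugates generate $L$, so $L$ centralizes $x$. As $a\in L$, we again obtain $s=1$.

Returning to $M$, we have shown that $e=x^2=\iota$. This element commutes with $H$, and the other assertions are equalities between elements of $T$ that have just been verified.
\end{proof}

By Lemma \ref{top}, $z$ commutes with $L$ and $e$ commutes with $H$. We may therefore define
\[
z_{1g,2g,3g}=z^g\qquad\text{and}\qquad e_{1g,2g}=e^g\qquad(g\in\Sn_n),
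\]
and then $e_{ij}=e_{ji}$ and $z_{ijk}\Phi=\zeta_{ijk}$. The $z_{ijk}$ and $\Sn_n$ generate $M$.

\begin{lemma}\label{Z123}
Conditions {\rm(Z1)--(Z3)} hold in $M$.
\end{lemma}

\begin{proof}
Condition (Z1) follows from the definitions and Lemma \ref{top}. By conjugation, it suffices to check one instance of each remaining identity. Write $u=(1\;3)$. Then $z_{321}=ux$ and $e_{23}=ueu$, so
\[
e_{12}z_{123}=x^3u=z_{123},\qquad z_{123}e_{23}=x^3u=z_{123},\qquad z_{123}z_{321}=x^2=e_{12}.
\]
Also $z_{324}=z^{tu}=utxutu$. Since $(tu)^3=1$,
\[
z_{123}z_{324}=xtx\,utu=txt\,utu=txut=z_{124}.\qedhere
\]
\end{proof}

\subsection{The relations of rank $n-2$}

\begin{lemma}\label{Z456}
Conditions {\rm(Z4)--(Z6)} hold in $M$.
\end{lemma}

\begin{proof}
Throughout, $i,j,k,l,m$ are distinct. Condition (Z6) is vacuous if $n=4$, and otherwise consists of the conjugates of (Q4). The conjugates of (Q3) say that $z_{ijk}$ commutes with $e_{il}$. Multiplying by $z_{kji}$ on either side and using (Z2), we obtain
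\begin{align}
z_{ijk}e_{il}z_{kji}&=e_{il}e_{ij},\label{conja}\\
z_{kji}e_{il}z_{ijk}&=e_{jk}e_{il}.\label{conjb}
\end{align}
The left side of \eqref{conja} absorbs $e_{ij}$ on the left, and that of \eqref{conjb} absorbs $e_{jk}$ on the right. Hence
\begin{equation}\label{half}
e_{ij}e_{il}e_{ij}=e_{il}e_{ij}\qquad\text{and}\qquad e_{jk}e_{il}e_{jk}=e_{jk}e_{il}.
\end{equation}

We next show that all the $e_{ij}$ commute, and that $z_{ijk}$ commutes with $e_{kl}$. If $n=4$, the latter statement consists of the conjugates of (Q4$'$). Then both $z_{ijk}$ and $z_{kji}$ commute with both $e_{il}$ and $e_{kl}$, and hence so does their product $e_{ij}$. This gives the former statement.

Suppose now that $n\geq5$, and put $y=z_{123}z_{453}=z_{453}z_{123}$. Then $e_{12}y=y=ye_{23}$. By (Z2) and \eqref{conja},
\[
z_{354}z_{321}y=z_{354}e_{23}z_{453}=e_{23}e_{35}.
\]
So $e_{23}e_{35}=e_{23}e_{35}e_{23}$, which equals $e_{35}e_{23}$ by \eqref{half}. Next,
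\begin{align*}
yz_{321}z_{354}&=z_{453}e_{12}z_{354}&&\text{by (Z2)}\\
&=z_{451}(z_{153}e_{12}z_{351})z_{154}&&\text{by (Z3)}\\
&=z_{451}e_{12}e_{15}z_{154}&&\text{by \eqref{conja}}\\
&=e_{45}e_{12}&&\text{by (Z2) and \eqref{conjb}.}
\end{align*}
So $e_{45}e_{12}=e_{12}e_{45}e_{12}$, which equals $e_{12}e_{45}$ by \eqref{half}. By conjugation, all the $e_{ij}$ commute. Interchanging $i$ and $k$ in \eqref{conjb} gives $z_{ijk}e_{kl}z_{kji}=e_{ij}e_{kl}$. Multiplying on the right by $z_{ijk}$, we get $z_{ijk}e_{kl}e_{jk}=e_{ij}e_{kl}z_{ijk}$, which now simplifies to $z_{ijk}e_{kl}=e_{kl}z_{ijk}$.

For all $n\geq4$, then, $z_{ijk}$ commutes with $e_{il}$ and $e_{kl}$. Applying this to the two factors of $z_{ijk}=z_{ijl}z_{ljk}$ shows that $z_{ijk}$ also commutes with $e_{lm}$ and $e_{ik}$. This completes the proof of (Z4).

Finally, $e_{ik}$ commutes with $z_{lji}$ and absorbs $(i\;k)$, so
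\[
e_{ik}z_{ljk}=e_{ik}(i\;k)z_{lji}(i\;k)=e_{ik}z_{lji}.
\]
Therefore
\[
e_{ik}z_{ijk}=z_{ijl}e_{ik}z_{ljk}=z_{ijl}e_{ik}z_{lji}=e_{ik}z_{ijl}z_{lji}=e_{ik}e_{ij},
\]
which is (Z5).
\end{proof}

Proposition \ref{recognition} and Lemmas \ref{holds}, \ref{Z123} and \ref{Z456} now give the following.

\begin{thm}\label{presentation}
For $n\geq4$, the monoid $\I_n^*$ has presentation $\langle A\cup\{x\}\mid R_0\cup Q\rangle$ via $\Phi$. \qed
\end{thm}

\subsection{Small degrees}\label{sect:small}

\begin{proposition}\label{small}
A presentation of $\I_n^*$ is obtained from $\langle A\mid R_0\rangle$ by adding a generator $x$ and the relations
\begin{enumerate}
\item[\rm(i)] $sx=x$ and $x^2s=x$, if $n=2$;
\item[\rm(ii)] $sx=x$, $x^3s=x$ and $xvx=vxvxvxv$, where $v=(2\;3)$, if $n=3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The monoid $\I_2^*$ is $\Sn_2$ with a zero adjoined, and the relations hold when $x$ is this zero. Conversely, they give $xs=x^2$, $x^2=x^2sx=x^3$ and $x=x(xs)=x^3$. So $x$ is a zero.

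(ii) The relations hold for $x=\xi$, since both sides of the third represent the unique element of rank $1$. Let $M$ be the monoid they define. The first two give $xs=x^3$, $x^2=x^3sx=x^4$ and $x=x^2(xs)=x^5$. Hence $x^3=x=xs$. We may define $z_{ijk}$ and $e_{ij}$ as before, and (Z1) and (Z2) follow as in Lemma \ref{Z123}.

Put $w=xvx$, so that $w=vxvwv=vwvxv$. Then $wM\subseteq vwM$, and so $vwM=wM$. Also $sw=w$. Since $xw=wvwv$ and $x^2w=w$, we have $xwM\subseteq wM=x^2wM\subseteq xwM$. It follows that $uwM=wM$ for all $u\in M$. Thus the ideal $T=MwM$ equals $wM$, and $uT=T$ for all $u\in M$. By symmetry $Tu=T$, so $T$ is a group, and hence a homomorphic image of $M$. In this group $s=1$, so its conjugate $v$ is trivial too, and the third relation gives $x=1$. Therefore $T$ is trivial, and $w$ is a zero of $M$.

Every product of rank $1$ contains a factor $xgx$ with $g\in\Sn_3\setminus\langle s\rangle=\langle s\rangle v\langle s\rangle$, and so equals $w$. This proves (Z4) and (Z5). As (Z3) and (Z6) are vacuous, Proposition \ref{recognition} applies.
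\end{proof}

\section{Lower Bounds}\label{sect:lower}

In this section $\langle Y\mid R\rangle$ is an arbitrary presentation of $\I_n^*$, where $n\geq2$. We count the relations of ranks $n-2$ and $n-1$ separately, as is done for transformation monoids in \cite{AMW}.

\subsection{Rank $n-2$}

The invariant in the next proof is in the spirit of the leading permutations of \cite{AMW}.

\begin{proposition}\label{lower2}
The set $R$ contains at least one relation of rank $n-2$ if $n=3$, and at least two if $n\geq4$.
\end{proposition}

\begin{proof}
The equivalences with $n-2$ classes form one $\Sn_n$-orbit if $n=3$. They form two orbits if $n\geq4$, according as there is one class of size three or there are two of size two. So it suffices to show that each such orbit contains the domain of a relation. Suppose that the orbit of $P$ does not.

For a word $w$ with domain $P$, let $\lambda(w)$ be the domain of the shortest prefix of $w$ that represents a non-unit. We claim that $\lambda(w_1uw_2)=\lambda(w_1vw_2)$ whenever $(u,v)\in R$ and these words have domain $P$. This is clear if $\overline{w_1}$ is a non-unit, or if $\overline u=\overline v$ is a unit. In the remaining case, $\dom\overline{w_1u}=\dom\overline{w_1v}$ is a non-trivial equivalence contained in $P$. It lies in the orbit of $\dom\overline u$, so it differs from $P$, and is therefore an atom. Both values of $\lambda$ are non-trivial equivalences contained in this atom, so both are equal to it. This proves the claim, and so $\lambda(w)$ depends only on $\overline w$.

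Now $P$ is the join of two distinct atoms. If $u$ and $v$ are words for these idempotents, then $\overline{uv}=\overline{vu}=P$, but $\lambda(uv)=\overline u\neq\overline v=\lambda(vu)$. This is a contradiction.
\end{proof}

\subsection{Rank $n-1$}

Let $Y_1$ and $R_1$ be the sets of letters and relations of rank $n-1$; note that $Y_1\neq\varnothing$. Let $F$ be the free product of $H$ with the free group on $Y_1$. We first rewrite the presentation in the manner of Reidemeister and Schreier; see \cite{RuSub} for the general method in monoids.

\begin{lemma}\label{rewrite}
There is an epimorphism $\theta:F\to\Gamma$, with $h\theta=\eps_{12}h$ for $h\in H$, whose kernel is the normal closure of a family of elements indexed by $R_1$.
\end{lemma}

\begin{proof}
For each atom $\eta$, choose $g_\eta\in\Sn_n$ carrying $\eps_{12}$ to $\eta$, with $g_{\eps_{12}}=1$. For $\alpha$ of rank $n-1$, put $[\alpha]=g_{\dom\alpha}\,\alpha\,g_{\ran\alpha}^{-1}\in\Gamma$. Define $\theta$ on $H$ as stated, and by $y\theta=[\overline y]$ for $y\in Y_1$.

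A word $w$ of rank $n-1$ has the form $u_0y_1u_1\cdots y_mu_m$, where $m\geq1$, each $y_i$ is in $Y_1$, and each $u_i$ has rank $n$. Put $\delta_i=\dom\overline{y_i}$ and $\eta_i=\ran\overline{y_i}$ for $1\leq i\leq m$, and put $\eta_0=\dom\overline w$ and $\delta_{m+1}=\ran\overline w$. The permutation $\overline{u_i}$ carries $\eta_i$ to $\delta_{i+1}$, so
\[
h_i=g_{\eta_i}\,\overline{u_i}\,g_{\delta_{i+1}}^{-1}\in H.
\]
Define $w^*=h_0y_1h_1\cdots y_mh_m\in F$. Then $w^*\theta=[\overline w]$, and in particular $\theta$ is onto. Let $K$ be the normal closure of the elements $u^*(v^*)^{-1}$ with $(u,v)\in R_1$, so that $K\leq\ker\theta$.

Applying a relation of rank $n$ to $w$ leaves $w^*$ unchanged. If $w=w_1uw_2$ with $(u,v)\in R_1$, then $w^*=f_1u^*f_2$ and $(w_1vw_2)^*=f_1v^*f_2$ for some $f_1,f_2\in F$, because $u$ and $v$ have the same domain and range. No other relation can be applied. Hence $w^*K$ depends only on $\overline w$.

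Let $\Pi$ be the subsemigroup of $F$ consisting of all products $h_0y_1h_1\cdots y_mh_m$ with $m\geq1$, $h_i\in H$ and $y_i\in Y_1$. Each of these is $w^*$ for some word $w$ with $\overline w\in\Gamma$: take $\eta_0=\delta_{m+1}=\eps_{12}$, and choose $u_i$ to represent $g_{\eta_i}^{-1}h_ig_{\delta_{i+1}}$. For such a word, $w^*\theta=\overline w$. So the induced map $F/K\to\Gamma$ is injective on the image of $\Pi$. This image is then a finite subsemigroup of a group, and hence a subgroup. It contains $yK$ and $hyK$ for all $y\in Y_1$ and $h\in H$, so it is the whole of $F/K$. Thus $K=\ker\theta$.
\end{proof}

The next argument is a relative form of Schur's bound on the number of relations of a finite group in terms of its central extensions.

\begin{proposition}\label{lower1}
We have $|R_1|\geq2$, and $|R_1|\geq3$ if $n=5$.
\end{proposition}

\begin{proof}
We may assume that $R_1$ is finite. Let $r_1,\ldots,r_m$, with $m=|R_1|$, be the normal generators of $\ker\theta$ given by Lemma \ref{rewrite}. For a group $G$, write $d(G)$ for the dimension of $\Hom(G,\{\pm1\})$ over the field of two elements. The linear map
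\[
\Hom(F,\{\pm1\})\to\{\pm1\}^m:\chi\mapsto(r_1\chi,\ldots,r_m\chi)
\]
has kernel isomorphic to $\Hom(\Gamma,\{\pm1\})$. Since $d(F)\geq1+d(H)$, we get
\begin{equation}\label{count}
m\geq1+d(H)-d(\Gamma),
\end{equation}
and equality forces the linear map to be onto. The right side of \eqref{count} is $1$ if $n=3$, and $2$ otherwise. It remains to exclude equality for $n=3$ and $n=5$.

In both cases there is a non-split central extension
\[
1\to\{\pm1\}\to E\to\Gamma\to1
\]
such that $\theta|_H$ lifts to a homomorphism $H\to E$. For $n=3$, take $E$ to be cyclic of order $4$; here $H\theta$ is trivial. For $n=5$, take $E=\mathrm{GL}_2(3)$, and identify $\Gamma\cong\Sn_4$ with $\mathrm{PGL}_2(3)$ acting on the four points of the projective line. Then $H\theta$ is a point stabilizer, and is the isomorphic image of the stabilizer in $E$ of a non-zero vector. The extension does not split, because $-1$ is the commutator of $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

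As $F$ is the free product of $H$ and a free group, $\theta$ lifts to a homomorphism $\psi:F\to E$, and each $r_i\psi$ is $\pm1$. If equality held in \eqref{count}, we could choose $\chi$ with $r_i\chi=r_i\psi$ for all $i$. Then $f\mapsto(f\psi)(f\chi)$ would be a lift of $\theta$ that kills $\ker\theta$. It would split the extension, which is a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{thm}\label{main}
The least number of non-$\Sn_n$ relations in a presentation of $\I_n^*$ is
\[
\nu(n)=\begin{cases}
0&\text{if $n=1$,}\\
n&\text{if $2\leq n\leq5$,}\\
4&\text{if $n\geq6$.}
\end{cases}
\]
Every presentation of $\Sn_n$ extends to a presentation of $\I_n^*$ with exactly $\nu(n)$ more relations and, for $n\geq2$, one more generator.
\end{thm}

\begin{proof}
The monoid $\I_1^*$ is trivial. For $n\geq2$, Theorem \ref{presentation} and Proposition \ref{small} supply the presentations. The lower bound is the sum of those in Propositions \ref{lower2} and \ref{lower1}.
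\end{proof}

\begin{cor}
The least total number of relations in a monoid presentation of $\I_n^*$ exceeds the corresponding number for $\Sn_n$ by exactly $\nu(n)$. For every $n\geq6$, the monoid $\I_n^*$ has a presentation with $3$ generators and at most $14$ relations.
\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{main}, since the relations of rank $n$ always present $\Sn_n$. Guralnick, Kantor, Kassabov and Lubotzky \cite[Theorem A]{GKKL} showed that $\Sn_n$ has a group presentation with $2$ generators and $8$ relations (see also \cite{Hux}). Add relations specifying the orders of the two generators, and replace inverses by positive powers. This gives a monoid presentation with $10$ relations, to which Theorem \ref{main} applies.
\end{proof}

\begin{cor}\label{depth}
Let $n\geq3$. In any presentation of $\I_n^*$ whose generators have rank at least $n-2$, all the relations of rank less than $n-2$ may be deleted simultaneously. In particular, the relations {\rm(R6)} of \cite{EEF} are needed at most for $i=3$ and $i=4$.
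\end{cor}

\begin{proof}
Let $M'$ be the monoid defined by the remaining relations. Two words representing the same element of rank at least $n-2$ are still equal in $M'$. So $M'$ is generated by a copy of $\Sn_n$ and a word for $\xi$. These satisfy the relations of Theorem \ref{presentation} or Proposition \ref{small}(ii), all of which have rank at least $n-2$. Thus $M'$ is a quotient of the finite monoid $\I_n^*$. Since it also maps onto $\I_n^*$, that map is an isomorphism. In \cite{EEF} the generators have rank $n$ or $n-1$, and the relation (R6) with index $i$ has rank $n-i+2$.
\end{proof}

Together, Corollary \ref{depth} and Proposition \ref{lower2} show that, for $n\geq3$, the monoid $\I_n^*$ has relational depth $3$ in the sense of Ru\v{s}kuc and Yayi \cite{RY}, who obtained the same value for $\I_n$ and for the full and partial transformation monoids.

\end{document}
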